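\documentclass[pra,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\br}{\mathbf r}
\newcommand{\bk}{\mathbf k}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Spontaneous twist and moir\'e quasicrystals of dipolar supersolids under periodic confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the ground states of a two-dimensional dipolar supersolid in shallow triangular, honeycomb, and square optical lattices, to leading order near the critical point of the extended Gross--Pitaevskii functional. The minimization covers all density patterns in the infinite plane, with no assumed cell, orientation, or Fourier content. For a nonresonant lattice wave number $k_L<2k_0$, where $k_0$ is the roton wave number, the density waves turn by $\pm\arccos(k_L/2k_0)$ relative to the lattice. For the triangular lattice with $k_L>k_0$ and the honeycomb lattice with $k_L<k_0$, we prove that every modulated ground state is a rhombic crystal, an oblique stripe state, or a superposition of two oppositely twisted triangular patterns. The last is generically aperiodic, and at $k_L=\sqrt2\,k_0$ it is a dodecagonal quasicrystal in an explicit parameter window. In the square lattice every modulated ground state breaks both fourfold and threefold symmetry. The two remaining cases are phase frustrated, and we solve them in part of the parameter space. A single periodic lattice thus suffices to produce a twisted-bilayer moir\'e ground state in a single layer of atoms.
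\end{abstract}
\maketitle

\section{Introduction}

Dipolar condensates can crystallize while remaining phase coherent \cite{exp}. In a planar geometry the extended Gross--Pitaevskii equation (eGPE) predicts triangular, stripe, and honeycomb supersolids, which meet the uniform superfluid at a critical point \cite{zhang,ripley}. Interactions fix the period of these crystals but leave their orientation free.

An optical lattice adds a second period and a set of preferred directions. Its effect on the roton instability was studied in Ref.~\cite{corson}. Guo, Gan, and Zhu \cite{guo} recently considered the supersolid itself and found moir\'e superstructures, rings, and stripes in triangular, honeycomb, and square lattices. They relaxed four initial states numerically, at twelve combinations of geometry and rational period ratio, in a finite cell fitted to a crystal aligned with the lattice. Such a calculation cannot exclude a lower state with another orientation or with no period. Rigorous work on nonlocal Gross--Pitaevskii functionals has established symmetry breaking at positive density \cite{lewin}, but does not address this selection problem.

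Other systems suggest that both possibilities matter. An elastic monolayer rotates on a mismatched substrate, as predicted by Novaco and McTague \cite{novaco,manini}. In pattern-forming media, periodic forcing couples two critical waves whose wave vectors add up to the forcing vector. Amplitude equations based on this resonance give quasiperiodic \cite{pismen} and rectangular or oblique \cite{meron} patterns, and forcing changes the competition between stripes and hexagons \cite{peter}. Superpositions of two rotated hexagons exist as solutions of the unforced Swift--Hohenberg equation \cite{iooss}. The usual way to make a soft quasicrystal the lowest state is to supply two soft wave numbers \cite{lifshitz}. Recent proposals for condensates use two engineered rotons \cite{he} or two externally twisted lattices \cite{ali}.

This leaves three questions for the system of Ref.~\cite{guo}. Is the aligned crystal the ground state? Can one periodic lattice produce an aperiodic ground state? Which geometries are actually frustrated?

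Here we answer them near the critical point. The resonance of Refs.~\cite{pismen,meron} is the mechanism. Our contribution is to prove that it controls the global minimum of the dipolar functional, and to classify the minimizers. An exact decomposition of the energy reduces the problem to a polynomial in six amplitudes. This yields a twist angle that depends only on the ratio of wave numbers, a self-organized twisted bilayer, and a sign rule for frustration.

\section{Model and Method}

\subsection{System and quasi-two-dimensional functional}

We use the functional of Ref.~\cite{guo}, with areal density $n$, axial frequency $\omega_z$, and a Gaussian axial profile of variational width $\sigma$. With $\hbar=m=1$, the energy per particle is
\begin{equation}
e[\psi,\sigma]=\frac1{4\sigma^2}+\frac{\omega_z^2\sigma^2}{4}
+\Big\langle \tfrac12|\nabla\psi|^2+V\psi^2+\tfrac12\psi^2U\psi^2+\tfrac25g\psi^5\Big\rangle,
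\qquad \av{\psi^2}=1 .
\label{energy}
\end{equation}
Brackets denote area averages. We take $\psi\ge0$, since replacing $\psi$ by $|\psi|$ cannot raise the energy. The interaction is the Fourier multiplier
\begin{equation}
U(k)=-c+d\,W(k\sigma),\qquad
W(x)=\E\frac{t^2}{x^2+t^2}=1-\sqrt{\frac\pi2}\,x\,e^{x^2/2}\operatorname{erfc}\frac{x}{\sqrt2},
\end{equation}
where $t$ is a standard Gaussian variable. The coefficients are
\begin{equation}
d=\frac{12\pi na_{\rm dd}}{\sqrt{2\pi}\,\sigma},\qquad
c=\frac d3\Big(1-\frac{a_s}{a_{\rm dd}}\Big),\qquad
g=\gamma_{\rm QF}\sqrt{\frac25}\,\pi^{-3/4}\Big(\frac n\sigma\Big)^{3/2},
\label{coef}
\end{equation}
with $\gamma_{\rm QF}=\frac{128}3\sqrt\pi\,a_s^{5/2}[1+\frac32(a_{\rm dd}/a_s)^2]$.

The ground-state energy $e_*$ is the infimum of Eq.~(\ref{energy}) over $\sigma$, over all supercells of the optical lattice, and over all $\psi$ periodic on such a cell. Aperiodic states enter as limits of large cells.

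The uniform state has energy
\begin{equation}
e_0(\sigma)=\frac1{4\sigma^2}+\frac{\omega_z^2\sigma^2}4+\frac{U(0)}2+\frac{2g}5,
\end{equation}
which is minimal at a width $\sigma_0$. At fixed width its squared Bogoliubov frequency is $k^2D(k)$, where $D=k^2/4+U+3g/2$. The function $D$ is strictly convex in $k^2$ and has a minimum $D_0$ at the roton wave number $k_0$. Unless stated otherwise, coefficients are evaluated at $\sigma_0$ and we use units with $k_0=1$.

\subsection{External periodic potentials}

The lattice is $V=sV_0\sum_j\cos(\bK_j\cdot\br)$, with $|\bK_j|=q=k_L/k_0$. Three vectors at $120^\circ$ give the triangular ($s=-1$) and honeycomb ($s=+1$) lattices. Two perpendicular vectors give the square lattice. For a crystal of wave number $k_0$, the ratio $R=a_{\rm int}/a_{\rm latt}$ of Ref.~\cite{guo} equals $q$ in the first two cases and $2q/\sqrt3$ in the third.

For $0<q<2$, each $\bK_j$ is a sum of two unit vectors in exactly one way:
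\begin{equation}
\bK_j=\bk_j^++\bk_j^-,\qquad \angle(\bK_j,\bk_j^\pm)=\pm\alpha,\qquad \cos\alpha=\frac{k_L}{2k_0}.
\label{twist}
\end{equation}
For the three-vector lattices, $\{\pm\bk_j^+\}$ and $\{\pm\bk_j^-\}$ are two hexagons, which together we call a \emph{Bragg block}. For the square lattice we take either lattice vector as $\bK_1$ and complete $\bk_1^\pm$ to two hexagons by rotation. This gives two Bragg blocks.

We call $q$ \emph{nonresonant} if all these hexagons are distinct. This means that $\alpha$ is not a multiple of $30^\circ$, or of $15^\circ$ for the square lattice. We assume throughout that $q\in(0,2)$ is fixed and nonresonant. Nine of the twelve combinations in Ref.~\cite{guo} have this property.

\subsection{Exact decomposition of the energy}

Put $\tau=t^2/\sigma^2$, so that $U=-c+d\,\E[\tau/(k^2+\tau)]$. The condition $D'(1)=0$ says that $\overline F=4d\,\E[\tau(1+\tau)^{-2}F(\tau)]$ is a normalized average. Expanding $1/(k^2+\tau)$ about $k^2=1$ with exact remainder gives
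\begin{equation}
D(k)=D_0+\tfrac14(k^2-1)^2H(k^2),\qquad H(z)=\overline{(z+\tau)^{-1}} .
\label{D}
\end{equation}

Define $T(z)=1/H(z)-z$, which tends to $T_\infty=\overline\tau$ at large $z$. The reciprocal of a Stieltjes function is a complete Bernstein function (Theorems 6.2 and 7.3 of Ref.~\cite{ssv}). Hence $T(z)=T(0)+\int z(z+z')^{-1}\varrho(dz')$ for a finite positive measure $\varrho$. In particular $T$ is increasing and concave. Moreover $T_\infty-T(k^2)$ is a positive superposition of Yukawa multipliers, so its real-space kernel is nonnegative and integrable. Since $(1+\tau)^{-2}$ decreases, Chebyshev's association inequality gives
\begin{equation}
0<T(0)\le\E\tau=\frac1{\sigma^2},\qquad T_\infty\le\frac{\E\tau^2}{\E\tau}=\frac3{\sigma^2}.
\label{Tbound}
\end{equation}

Write $\psi=1+\phi$, $w=\phi^2/2$, $y=\phi+w$, and $L=-\nabla^2-1$. Normalization means $\av y=0$. Using
$\frac25(\psi^5-1)-2y=3y^2+\phi^3+\frac54\phi^4+\frac25\phi^5$ and Eq.~(\ref{D}), we find
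\[
e-e_0=\Big\langle 2D_0y^2+2Vy+\tfrac12(Ly)H(Ly)-wLy+\tfrac12|\nabla w|^2-wy
+g\big(\phi^3+\tfrac54\phi^4+\tfrac25\phi^5\big)\Big\rangle .
\]
Because $LV=(q^2-1)V$, the lattice term equals $2\av{VLy}/(q^2-1)$. Completing the square in $Ly$ yields the identity
\begin{align}
e={}&e_1+\tfrac12\av{ZHZ}
+\Big\langle 2D_0y^2+\kappa V\phi^2+\big(g-\tfrac12\big)\phi^3+\frac{5g-1}4\phi^4+\frac{2g}5\phi^5-\tfrac18\phi^2T\phi^2\Big\rangle,
\label{identity}\\
Z={}&L\phi-\tfrac12(1+T)\phi^2+2\kappa V,\qquad
\kappa=\frac1{(q^2-1)H(q^2)},\qquad
e_1=e_0-\frac{2\kappa\av{V^2}}{q^2-1}.\nonumber
\end{align}
It holds for every normalized state, however strongly modulated. The constant $e_1$ contains the linear response to the lattice. The remaining coupling, $\kappa V\phi^2$, changes sign at $q=1$.

\subsection{Parameters and scaling}

The critical point is $D_0=0$, $g=1/2$, where the quadratic and cubic terms of Eq.~(\ref{identity}) vanish for $V=0$. We assume that $k_0\sigma_0\ge7$ there. For $^{164}$Dy, the critical point with $k_0\sigma_0=8$ has $na_{\rm dd}^2\approx0.098$, $\omega_z\approx2\pi\times73$~Hz, and $a_s/a_{\rm dd}\approx0.783$ (Appendix~\ref{app:crit}). These are nearly the density and trap of Ref.~\cite{guo}, with a scattering length about $4\%$ larger.

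At the critical point define $M=3-T$ and
\begin{equation}
\gamma=M(0)+\tfrac12M(4),\qquad
G(\theta)=\frac{M(0)+M(2+2\cos\theta)+M(2-2\cos\theta)}{2\gamma},\qquad
\gamma\zeta=\frac{25}{8\Xi}-\frac{T(0)}2 .
\label{constants}
\end{equation}
Here $\Xi=\sigma_0^2e_0''(\sigma_0)=2/\sigma_0^2+\frac32U(0)+\frac{21}{20}$, and $U(0)=1/[4T(0)]-3/4$ by Eq.~(\ref{D}). Concavity of $T$ gives $G\le1$, and monotonicity gives $1-G\le T_\infty/(9-3T_\infty)$. Equation~(\ref{Tbound}) gives $18.3\le\Xi\le3/[8T(0)]$. Therefore
\begin{equation}
1-\eta\le G\le1,\qquad \eta=\tfrac1{144},\qquad 0<\zeta<0.04 .
\label{Gbound}
\end{equation}

We approach the critical point along
\begin{equation}
D_0=-\frac{\gamma\nu}4\eps^2,\qquad g-\frac12=-\frac{\gamma\beta}6\eps,\qquad s\kappa V_0=-\gamma\lambda\eps^2,\qquad \eps\to0,
\label{scaling}
\end{equation}
with $\nu$, $\beta$, and $\lambda\ne0$ fixed. Thus $\nu$ measures the distance past the roton instability, $\beta$ the three-wave coupling, and $\lambda$ the lattice depth. By a \emph{ground state} we mean any family $(\psi,\sigma)$ with $e\le e_*+o(\eps^4)$.

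\section{Results}

The outcome is governed by patterns on one Bragg block,
\begin{equation}
f(\br)=\sum_{j=1}^3\big(A_je^{i\bk_j^+\cdot\br}+B_je^{i\bk_j^-\cdot\br}\big)+{\rm c.c.},
\label{pattern}
\end{equation}
and by the polynomial
\begin{align}
P&=-\nu I-2\lambda\,{\rm Re}\sum_jA_jB_j-2\beta\,{\rm Re}(A_1A_2A_3+B_1B_2B_3)+Q-\zeta I^2,\label{P}\\
Q&=\tfrac12\sum_pn_p^2+\sum_{p\ne p'}G(\theta_{pp'})\,n_pn_{p'},\qquad I=\sum_pn_p.\nonumber
\end{align}
The $n_p$ are the six intensities $|A_j|^2,|B_j|^2$, and $\theta_{pp'}$ is the angle between two waves. For the square lattice the $\lambda$ term contains only $j=1$. Let $P_*$ be the minimum of $P$, and $P_0$ its minimum at $\lambda=0$.

The polynomial is invariant under \emph{sliding}, $(A_j,B_j)\to(e^{i\chi_j}A_j,e^{-i\chi_j}B_j)$ with $\sum_j\chi_j=0$. Reversing all amplitudes reverses the sign of $\beta$, so we take $\beta\ge0$ when minimizing. We call three kinds of real amplitudes \emph{admissible}:
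\begin{enumerate}
\item \emph{Pair states}, in which only one index $j$ is occupied.
\item \emph{Bilayers}, in which $A_j=a$ and $B_j=b$ for all $j$.
\item For the square lattice, all real amplitudes such that $A_j=0$ implies $A_kA_l=0$, and likewise for $B$.
\end{enumerate}
Here and below, $(j,k,l)$ is a permutation of $(1,2,3)$.

\begin{theorem}\label{thm1}
Consider the limit (\ref{scaling}) for any of the three lattices.

(a) $e_*\ge e_1+\gamma P_*\eps^4+o(\eps^4)$.

(b) If $P$ has an admissible minimizer, equality holds in (a). If also $P_*<0$, every ground state has the local form $\psi=1+\eps f+o(\eps)$, with $f$ a pattern (\ref{pattern}) that minimizes $P$. Precisely, for any fixed radius and tolerance, the fraction of discs on which $(\psi-1)/\eps$ lies within that $L^2$ tolerance of such a pattern tends to one.

(c) If the gas is modulated without the lattice, that is, $P_0<0$, then every ground state contains a pair of waves $\bk_j^\pm$ with amplitudes of order $\eps$ on a nonvanishing fraction of the area.
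\end{theorem}

The proof is in Appendices \ref{app:width}--\ref{app:trial}. A crystal aligned with the lattice contains none of the waves $\bk_j^\pm$. By (c), an arbitrarily small nonzero $\lambda$ therefore rules it out as a ground state. We now minimize $P$ for each geometry.

\subsection{Unfrustrated case: triangular potential with $q>1$ and honeycomb potential with $q<1$}

By Eq.~(\ref{scaling}), these are the three-vector lattices with $\lambda>0$.

\begin{theorem}\label{thm2}
For a three-vector lattice with $\lambda>0$ and any $\nu,\beta$, every minimizer of $P$ is, up to sliding, a pair state or a bilayer. Theorem \ref{thm1}(b) thus applies at all parameters. If $\lambda\ge1.1\beta^2$, every minimizing bilayer is balanced, $a=b$.
\end{theorem}

\begin{proof}
All phase-dependent terms are optimal for nonnegative amplitudes $a_j,b_j$, and other optimal phases are related by sliding. Put
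\[
I_j=a_j^2+b_j^2,\qquad N_j=\sqrt{a_j^4+b_j^4},\qquad S=\sum_{j<k}N_jN_k,\qquad \Pi=a_1a_2a_3+b_1b_2b_3 .
\]
Suppose that a minimizer is not a pair state, so $S>0$. We compare it with two states of the same $I$.

\emph{Comparison with a pair state.} Since $I_j/\sqrt2\le N_j\le I_j$, there are $a,b\ge0$ with $a^2+b^2=I$ and $a^4+b^4=(\sum_jN_j)^2$. The vector $(N_j,\sqrt2a_jb_j)$ has length $I_j$, so the triangle inequality gives $ab\ge\sum_ja_jb_j$. The $\lambda$ term of this pair state is therefore no larger.

Let $G_1=G(2\alpha)$. The terms of $Q$ within index $j$ sum to $G_1I_j^2-(G_1-\frac12)N_j^2$. Using Eq.~(\ref{Gbound}) and $I_jI_k\le2N_jN_k$,
\[
Q-Q_{\rm pair}\ge(2G_1-1)S-2(G_1-1+\eta)\sum_{j<k}I_jI_k\ge(1-4\eta)S .
\]
Minimality forces $2\beta\Pi\ge(1-4\eta)S$. In particular $\beta,\Pi>0$, and the numbers $m_j=N_kN_l/\Pi$ satisfy $\sum_jm_j\le2\beta/(1-4\eta)$.

Two applications of the Cauchy--Schwarz inequality give $\Pi^2\le I_jN_kN_l$. Since $(1+x^2)/(1+x)\ge2\sqrt2-2$ for $x\ge0$,
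\[
m_km_l\ge N_j^2/I_j\ge(2\sqrt2-2)\max(a_j^2,b_j^2).
\]
Adding two of these bounds and using $m_l(m_j+m_k)\le(m_1+m_2+m_3)^2/4$, we obtain
\begin{equation}
a_j^2+a_k^2,\ \ b_j^2+b_k^2\ \le\ \frac{\beta^2}{(2\sqrt2-2)(1-4\eta)^2}<1.28\,\beta^2 .
\label{pairsum}
\end{equation}

\emph{Comparison with a bilayer.} Replace the $a_j$ and $b_j$ by their root mean squares $\bar a$ and $\bar b$. The $\lambda$ term does not increase. Put $X_j=a_j^2-\bar a^2$ and $X'_j=b_j^2-\bar b^2$. The couplings between the two hexagons form a circulant matrix $\mathsf G$ with entries in $[1-\eta,1]$, whose norm on zero-sum vectors is at most $\eta$. The increase of $Q$ is thus
\begin{equation}
\big[G(60^\circ)-\tfrac12\big](|X|^2+|X'|^2)-2X\cdot\mathsf GX'\le\big(\tfrac12+\eta\big)(|X|^2+|X'|^2).
\label{cost}
\end{equation}

We show that the cubic term gains more, separately for each hexagon. Write $a_j^2=\bar a^2[1+2\rho\cos(\omega+2\pi j/3)]$ with $\rho\ge0$. The smallest $a_j^2$ is at most $\bar a^2(1-\rho)$. Hence $\rho\le1$, and Eq.~(\ref{pairsum}) gives $\bar a^2(2+\rho)\le1.28\beta^2$. Also $|X|^2=6\rho^2\bar a^4$ and
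\[
a_1a_2a_3=\bar a^3\sqrt{1-3\rho^2+2\rho^3\cos3\omega}\le\bar a^3p,\qquad p=(1-\rho)\sqrt{1+2\rho}.
\]
With $x=1-\rho\in[0,1]$ we have
\[
(1+2x)\sqrt{1-x/3}\ \ge\ (1+2x)(1-x/5)\ \ge\ 1+\sqrt3\,x(1-x/3)\ \ge\ 1+p .
\]
It follows that $1-p=\rho^2(3-2\rho)/(1+p)\ge\rho^2\sqrt{3/(2+\rho)}$. The cubic gain is then
\begin{equation}
2\beta(\bar a^3-a_1a_2a_3)\ge\frac{2\sqrt3}{\sqrt{1.28}}\,\rho^2\bar a^4\ge3.06\,\rho^2\bar a^4,
\label{gain}
\end{equation}
while the corresponding cost in Eq.~(\ref{cost}) is at most $(3+6\eta)\rho^2\bar a^4\le3.05\,\rho^2\bar a^4$. The same holds for $b$. Minimality forces $X=X'=0$, so the minimizer is a bilayer.

\emph{Balance.} On bilayers,
\begin{equation}
\frac P3=-\nu(a^2+b^2)-2\lambda ab-\frac{2\beta}3(a^3+b^3)+\frac u2(a^4+b^4)+va^2b^2,
\label{bilayer}
\end{equation}
with $u=1+4G(60^\circ)-6\zeta$ and $v=2\sum_{j}G(2\alpha+120^\circ j)-6\zeta$. Note that $0<v-u\le1+4\eta$. If $a\ne b$, eliminating $\nu$ from the two stationarity conditions gives
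\[
\lambda=(v-u)ab+\frac{\beta ab}{a+b}.
\]
Equation~(\ref{pairsum}) gives $a,b\le0.8\beta$, so the right side is less than $1.1\beta^2$.
\end{proof}

The phase diagram follows by comparing Eq.~(\ref{bilayer}) with the pair states. Put $u_1=1-2\zeta$ and $v_1=2G(2\alpha)-1$. A pair state has
$P=-\nu I+\frac12u_1I^2-|\lambda|J+\frac14v_1J^2$, where $J=2|ab|\le I$. Its minimum is
\begin{equation}
P_{\rm pair}=
\begin{cases}
-\dfrac{(\nu+|\lambda|)^2}{2u_1+v_1}, & -|\lambda|<\nu\le2u_1|\lambda|/v_1\quad(\text{rhombic crystal, }|a|=|b|),\\[2ex]
-\dfrac{\nu^2}{2u_1}-\dfrac{\lambda^2}{v_1}, & \nu>2u_1|\lambda|/v_1\quad(\text{oblique stripes, }|a|\ne|b|),
\end{cases}
\label{pair}
\end{equation}
and it vanishes for $\nu\le-|\lambda|$. These two states are the counterparts of the rectangular and oblique patterns of Ref.~\cite{meron}.

A balanced bilayer has $P/3=-2(\nu+\lambda)a^2-\frac43\beta a^3+(u+v)a^4$. It is therefore the ground state at least throughout the window
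\begin{equation}
\lambda\ge1.1\beta^2,\qquad -\frac{2\beta^2}{9(u+v)}<\nu+\lambda\le0,
\label{window}
\end{equation}
where its energy is negative and that of every pair state is not.

The boundaries take a simple form for thick layers, $k_0\sigma_0\to\infty$, where $u=5$, $v=6$, and $u_1=v_1=1$. The balanced bilayer then has $\nu+\lambda=11a^2-\beta a$, and it is degenerate with the rhombic crystal when $22a^2-16\beta a+\beta^2=0$. For $\lambda\ge1.4\beta^2$ this gives the full sequence:
\begin{center}
\begin{tabular}{ll}
\hline
Ground state & Range\\
\hline
no spontaneous modulation & $\nu+\lambda<-\frac2{99}\beta^2$\\
balanced twisted bilayer & $-\frac2{99}\beta^2<\nu+\lambda<\frac{45+7\sqrt{42}}{22}\beta^2$\\
rhombic crystal & $\frac{45+7\sqrt{42}}{22}\beta^2<\nu+\lambda\le3\lambda$\\
oblique stripes & $\nu+\lambda>3\lambda$\\
\hline
\end{tabular}
\end{center}
For $\beta\neq0$ the first two transitions are discontinuous and the last is continuous.

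A bilayer consists of two triangular density waves in the same plane, rotated by $+\alpha$ and $-\alpha$. Each is sustained by Bragg scattering of the other from the optical lattice. They have a common period only if $e^{2i\alpha}\in\mathbb Q(\sqrt{-3})$, which requires both $q^2$ and $q\sqrt{3(4-q^2)}$ to be rational. A rational period ratio therefore does not ensure a periodic ground state. The ratios $q=1/2$, $2/3$, and $3/2$ used in Ref.~\cite{guo} all give aperiodic bilayers, with layers turned from the lattice by $\pm15.5^\circ$, $\pm10.5^\circ$, and $\pm18.6^\circ$, respectively.

When $\alpha$ is an odd multiple of $15^\circ$, the twelve wave vectors are equally spaced. A balanced bilayer is then a \emph{dodecagonal quasicrystal}. It is the ground state in the window (\ref{window}) for the triangular lattice at $q=\sqrt2$ or $2\cos15^\circ$, and for the honeycomb lattice at $q=2\cos75^\circ$. Its modulation has order $\eps$, whereas the direct response to the lattice has order $\eps^2$.

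\subsection{Frustrated case I: triangular potential with $q<1$ and honeycomb potential with $q>1$}

Now $\lambda<0$. The lattice favors $A_jB_j<0$ for all three $j$, which makes the product of the six amplitudes negative. The two cubic terms favor a positive product. Frustration is thus decided by the sign of $s(q-1)$, and it occurs even in the symmetry-matched triangular lattice.

\begin{theorem}\label{thm3}
For a three-vector lattice with $\lambda<0$, Theorem \ref{thm1}(b) applies in the following regimes.

(i) If all minimizers at $(\nu,\beta,|\lambda|)$ are pair states, the same holds at $(\nu,\beta,\lambda)$, with energy (\ref{pair}).

(ii) If all minimizers at $(\nu,\beta,0)$ are single hexagons with equal nonzero amplitudes, then for small $|\lambda|$ all minimizers are bilayers up to sliding, with $ab<0$.
\end{theorem}

\begin{proof}
(i) Replacing the amplitudes and $\lambda$ by their moduli cannot increase $P$. Equality holds for pair states with optimal phase.

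(ii) At $\lambda=0$ the minimizers form two sliding orbits, one for each hexagon. Consider $A_j=a>0$, $B_j=0$, where $\nu=ua^2-\beta a$. The Hessian transverse to the orbit splits by symmetry into four parts:
\begin{itemize}
\item The common amplitude has curvature proportional to $2ua-\beta$. This is positive because $P\le0$ implies $ua\ge2\beta/3$.
\item The phase of $A_1A_2A_3$ has curvature proportional to $\beta a^3>0$.
\item Differences between the $|A_j|$ have positive curvature by Eqs.~(\ref{cost}) and (\ref{gain}).
\item Each $|B_j|^2$ has coefficient $(v-u)a^2+\beta a>0$.
\end{itemize}
Fix the sliding phases by requiring the three $A_j$ to have equal arguments. The implicit function theorem then gives a unique nearby critical point for small $\lambda$. By uniqueness it is invariant under cyclic permutations and complex conjugation, so it is a real bilayer, with $b\simeq\lambda/[(v-u)a+\beta]$. By coercivity, all global minimizers lie near the two orbits when $\lambda$ is small.
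\end{proof}

In regime (ii) a triangular array of density maxima is accompanied by a weaker, oppositely twisted array of minima. Outside the two regimes we have not classified the minimizers. Parts (a) and (c) of Theorem~\ref{thm1} still hold there.

\subsection{Frustrated case II: square potential}

A translation reverses the sign of the square potential, so we take $\lambda>0$.

\begin{theorem}\label{thm4}
For the square lattice, Theorem \ref{thm1}(b) applies at all parameters. If $P_*<0$, each local ground-state pattern occupies only one of the two Bragg blocks and has neither fourfold nor threefold symmetry. Wherever the minimizers in Theorem \ref{thm2} are all pair states, so are those of the square lattice, with energy (\ref{pair}).
\end{theorem}

\begin{proof}
The amplitudes of a minimizer can be taken nonnegative. On such amplitudes $P$ is at least the three-vector polynomial, with equality for pair states with $j=1$. This proves the last claim, and it covers $\beta=0$. If $\beta>0$, then $a_j=0$ forces $a_ka_l=0$, since otherwise $\partial P/\partial a_j<0$. The same holds for $b$, so the minimizer is admissible.

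By Theorem~\ref{thm1}(b) only one block is occupied. A $90^\circ$ rotation exchanges the blocks, so it is not a symmetry. Threefold symmetry would require $a_j=a$ and $b_j=b$ for all $j$. Then $0=\partial_{a_1}P-\partial_{a_2}P=-2\lambda b$, and similarly $a=0$, contradicting $P_*<0$.
\end{proof}

The crystal locks to only one of the two standing waves. Anisotropy, observed at selected parameters in Ref.~\cite{guo}, is thus a property of every modulated ground state in this regime.

\section{Conclusion}

We have reduced the ground-state problem of a near-critical dipolar supersolid in a shallow optical lattice to an explicit polynomial, without assuming any spatial structure. The lattice turns the crystal through the angle (\ref{twist}). In the unfrustrated geometries the modulated ground states are exactly the rhombic crystal, the oblique stripes, and the twisted bilayer, which includes a dodecagonal quasicrystal. The moir\'e pattern of the bilayer forms between two spontaneous crystals, and it needs neither a second roton nor a second lattice.

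The results are asymptotic statements about the functional (\ref{energy}). They fix the energy through order $\eps^4$ and the local pattern at order $\eps$. They do not exclude slow variations of the sliding phases or lock-in to a large approximant at higher order. We give no explicit range of $\eps$, so we make no claim about the strongly modulated states at $a_s/a_{\rm dd}=0.755$ computed in Ref.~\cite{guo}. Resonant ratios, ratios $q\ge2$, and the rest of the phase diagram for $\lambda<0$ remain open. Simulations deeper in the supersolid phase should include twisted and twelve-wave initial states. In an experiment, the bilayer would appear as twelve peaks of the density structure factor on the roton ring.

\appendix

\section{Control of the axial width}\label{app:width}

We show that every ground state has $\sigma/\sigma_0=1+O(\eps^2)$. Below, $C$ denotes constants independent of $\eps$ and of the cell.

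Near the critical point, Eq.~(\ref{Tbound}) gives, for all $\phi\ge-1$,
\[
\frac{5g-1}4-\frac{T_\infty}8+\frac{2g}5\phi\ \ge\ 0.167\,(2+\phi).
\]
The excess of $0.167$ over $1/6$ absorbs the terms of Eq.~(\ref{identity}) containing $D_0$, $V$, and $g-\frac12$, by Young's inequality. Hence
\begin{equation}
e[\psi,\sigma_0]-e_0(\sigma_0)\ge\tfrac12\av{ZHZ}+\tfrac13Y^4-C\eps^4,\qquad 2Y^4=\av{(2+\phi)\phi^4}.
\label{apriori}
\end{equation}
This also holds with no lattice, or with any lattice of depth $O(\eps^2)$ and wave number close to $q$.

Let $\xi=\sigma/\sigma_0$. Each term of $e_0$ is convex in $\sigma$, and $e_0'(\sigma_0)=0$ implies $\omega_z^2\sigma_0^2\ge U(0)$. Keeping the convexity remainders of the trap and mean-field terms,
\begin{equation}
e_0(\sigma)-e_0(\sigma_0)\ge U(0)(\xi-1)^2\Big(\frac14+\frac1{2\xi}\Big).
\label{stiff}
\end{equation}
At the critical point $U(0)\ge11.5$ and $c=(5+T_\infty)/4$. Nearby, therefore, $U(0)>11$ and $c<4/3$.

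First omit the lattice, which changes the energy by at most $3V_0$. Then $e[\psi,\sigma]-e_0(\sigma)$ consists of three nonnegative parts (kinetic, dipolar $dW$, and quantum fluctuation) and the contact part $-2c\av{y^2}$.

If $\xi\le1$, set $\tilde\psi(\br)=\psi(\xi\br)$. Relative to those of $(\tilde\psi,\sigma_0)$, the four parts carry the factors $\xi^{-2}$, $\xi^{-1}$, $\xi^{-3/2}$, and $\xi^{-1}$. By Eq.~(\ref{apriori}) their sum is at least $-C\eps^4/\xi$.

If $\xi=(1+x)^2>1$, set $\tilde\psi(\br)=\psi(\xi^{3/4}\br)$. Since $W(\xi^{1/4}z)\ge\xi^{-1/2}W(z)$, the nonnegative parts carry factors of at least $\xi^{-3/2}$. The contact part carries $\xi^{-3/2}(1+x)$. H\"older's inequality with weight $2+\phi$, whose average is at most $2$, gives
\[
4\av{y^2}=\av{(2+\phi)(2\phi^2+\phi^3)}\le4Y^2+2Y^3 .
\]
Applying this and Eq.~(\ref{apriori}) to $\tilde\psi$, and using half of $Y^4/3$ against each negative term,
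\[
e-e_0(\sigma)+C\eps^4\ge\frac{\frac13Y^4-\frac43x(2Y^2+Y^3)}{(1+x)^3}
\ge-\frac{\frac{32}3x^2+72x^4}{(1+x)^3}\ge-22x^2 .
\]
The last step uses $x^2/(1+x)^3\le4/27$. The right side of Eq.~(\ref{stiff}) is at least $2\sqrt2\,U(0)x^2\ge31x^2$.

Altogether,
\begin{equation}
e-e_0(\sigma_0)\ge-3V_0+
\begin{cases}[5(1-\xi)^2-C\eps^4]/\xi,&\xi\le1,\\ 9x^2-C\eps^4,&\xi>1.\end{cases}
\label{width}
\end{equation}
A ground state has $e\le e_0(\sigma_0)+o(\eps^4)$, so $\xi\to1$. Now repeat the argument with the lattice retained. The rescaled lattice has depth $O(\eps^2)$ and wave number tending to $q$, so Eq.~(\ref{apriori}) applies to it. Equation~(\ref{width}) then holds without the term $-3V_0$, which gives $\xi-1=O(\eps^2)$.

\section{Lower bound in the infinite plane}\label{app:lower}

\emph{Limit field.} Take a ground state and write $\sigma=\sigma_0(1+\eps^2h)$, with $h$ bounded. We apply Eq.~(\ref{identity}) at this width. At the critical point $U(1)=-1$ and $U'(1)=-\frac12$, so
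\[
\sigma\partial_\sigma D_0=-U(1)+U'(1)-\tfrac94g=-\tfrac58 .
\]
To the required order, the change of width shifts $D_0$ by $-\frac58\eps^2h$ and $e_1$ by $\frac12\Xi\eps^4h^2$. The other coefficients change negligibly.

Estimate (\ref{apriori}) also holds at this width, so $\av{\phi^4}$ and $\av{ZHZ}$ are $O(\eps^4)$. Jensen's inequality gives $H(k^2)\ge1/(k^2+T_\infty)$. The field $f_\eps=\phi/\eps$ therefore has bounded $\av{f_\eps^4}$ and $\av{|\nabla f_\eps|^2}$, and $Lf_\eps\to0$ in the area-averaged $H^{-1}$ norm.

We average over translations, as Sandier and Serfaty do for vortex lattices \cite{sandier}. Choose the origin uniformly in the cell, and regard $f_\eps$ and the position of the lattice as random. By Rellich's theorem, their joint laws are tight, with $f_\eps$ in $L^4_{\rm loc}$. Along a subsequence they converge to a translation-invariant law of a field $f$ with $Lf=0$ and $\E f^4<\infty$. In this appendix $\E$ denotes that law.

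Quadratic and cubic averages converge by uniform integrability. The quartic and quintic terms of Eq.~(\ref{identity}), divided by $\eps^4$, equal
\[
\Big\langle\Big(\frac{5g-1}4-\frac{T_\infty}8+\frac{2g}5\eps f_\eps\Big)f_\eps^4\Big\rangle+\tfrac18\av{f_\eps^2(T_\infty-T)f_\eps^2}.
\]
Both integrands are nonnegative, and $T$ converges uniformly to its critical value. By Fatou's lemma the lower limit is at least $\frac18\E[f^2Mf^2]$.

Normalization gives $\av Z=-\frac12T(0)\av{\phi^2}$. The zero mode of $\frac12\av{ZHZ}$ is therefore $\frac18T(0)\av{\phi^2}^2$, and we drop its other modes. The width contributes $\frac12\Xi h^2-\frac54h\,\E f^2\ge-25(\E f^2)^2/(32\Xi)$. Hence $\liminf\,(e-e_1)/(\gamma\eps^4)\ge F[f]$, where
\begin{equation}
F[f]=\E\Big[-\frac\nu2f^2-\lambda f^2\sum_j\cos(\bK_j\cdot\br)-\frac\beta6f^3+\frac{f^2Mf^2}{8\gamma}\Big]-\frac\zeta4(\E f^2)^2 .
\label{F}
\end{equation}
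In the cosine, $\br$ is measured from the random lattice origin.

\emph{Decomposition into arcs.} The spectrum of $f$ lies on the unit circle but may be continuous. Cut the circle into arcs of length at most $\delta$. Choose the cuts invariant under $60^\circ$ rotations, avoiding the points of the Bragg blocks and the countably many atoms of the spectral measure. For small $\delta$, distinct Bragg points lie in distinct arcs.

Remove small neighborhoods of the cuts with smooth filters. By the mean ergodic theorem in $L^4$, the removed part tends to zero as the neighborhoods shrink. Since $F$ is continuous in $L^4$, up to an arbitrarily small error we may write $f=\sum_p(f_p+f_p^*)$. The fields $f_p$ and their conjugates have spectra in disjoint closed arcs. The index $p$ runs over three arcs, $120^\circ$ apart, from each orbit of six. Put $n_p=|f_p|^2$ and $I=\sum_pn_p$, so that $\E f^2=2\E I$.

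A product of these fields has zero mean unless its wave vectors can sum to zero. Three unit vectors do so only at $120^\circ$. Thus $\E f^3=12\,{\rm Re}\sum\E[f_pf_{p'}f_{p''}]$, with one triple for each orbit. By Eq.~(\ref{twist}), the lattice term couples only the arcs containing $\bk_j^+$ and $\bk_j^-$.

For the quartic term, write
\[
f^2=2I+\Big[\sum_pf_p^2+2\sum_{p<p'}(f_pf_{p'}+f_pf_{p'}^*)+{\rm c.c.}\Big].
\]
A nonzero vector is a sum of two unit vectors in at most one way. The displayed terms therefore have disjoint spectra and are orthogonal. Each spectrum has diameter $O(\delta)$, so we may replace $M$ on it by a constant. The total error is $o(1)\,\E f^4$ as $\delta\to0$, however many arcs there are. We evaluate the constants at one point of each arc, chosen $60^\circ$-invariantly and including the Bragg points. Equation~(\ref{constants}) then gives $\E[f^2Mf^2]/(8\gamma)=\E Q+o(1)$.

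Finally, $(\E I)^2\le\E I^2$ and $\zeta>0$. Hence
\begin{equation}
F[f]\ge\E P_\delta-o(1).
\label{local}
\end{equation}
Here $P_\delta$ is the polynomial (\ref{P}), enlarged to contain one hexagon for every orbit of arcs and evaluated on the numbers $f_p(\br)$. The lattice phases are absorbed in the $B_j$ without changing $B_1B_2B_3$. The problem is now pointwise.

\emph{Only one block is occupied.} Count each hexagon outside the Bragg blocks as a block of its own, and let $I_{\rm off}$ be the total intensity of these extra hexagons. For $\vartheta\ge0$, consider a minimizer of $P_\delta-\vartheta I_{\rm off}$. Reversing the sign of a block changes only its cubic term, so that term is nonpositive.

Suppose that two blocks are occupied. Transfer intensity $x$ between them by rescaling each. Then $n_p$ changes by $xz_p$, where $\sum z_p=0$ and $\sum|z_p|=2$. A block has at most six amplitudes, so $\sum z_p^2\ge1/3$. The total $I$ is constant, the $\lambda$ and $\vartheta$ terms are linear in $x$, and the cubic terms are concave. The coefficient of $x^2$ in $Q$ is
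\[
-\tfrac12\sum_pz_p^2-\sum_{p\ne p'}[1-G(\theta_{pp'})]z_pz_{p'}\le-\tfrac16+4\eta<0 .
\]
This contradicts minimality, so at most one block is occupied.

A Bragg block has minimum $P_*$. The same argument at $\lambda=0$ shows that a single hexagon has minimum $P_0$, and setting $B=0$ shows $P_*\le P_0$. Taking $\vartheta=0$ in the above gives $F\ge P_*$, which proves Theorem~\ref{thm1}(a).

\emph{Case of equality.} If $P_*<0$, then $P_*<P_0$. This is immediate when $P_0=0$. Otherwise, rotate a lattice-free minimizer so that $A_1\neq0$ and add a small $B_1$ of suitable phase, which lowers $P$ linearly.

By continuity there is thus a $\vartheta>0$, independent of $\delta$, such that $P_\delta\ge P_*+\vartheta I_{\rm off}$. If $F[f]=P_*$, letting $\delta\to0$ in Eq.~(\ref{local}) shows that $f$ has no spectral weight outside the Bragg blocks. It is then a finite sum of plane waves with random amplitudes, and Eq.~(\ref{local}) holds with no error. Almost surely these amplitudes occupy one block and minimize $P$. This applies to every subsequential limit, so the local statement in Theorem~\ref{thm1}(b) follows once the matching upper bound is proved.

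\section{Trial states}\label{app:trial}

We show that $e_*\le e_1+\gamma P\eps^4+o(\eps^4)$ for all admissible amplitudes. We take $\sigma=\sigma_0(1+\eps^2h)$ with $h=5\av{f^2}/(4\Xi)$, and $\phi=\eps f+\eps^2\phi_2$. The task is to cancel the nonzero modes of $Z$ at order $\eps^2$.

Away from the unit circle and the origin, choose $\phi_2=L^{-1}[\frac12(1+T)f^2-2\kappa V/\eps^2]$. Normalization fixes its constant part. By nonresonance, the only components of $f^2/2$ on the circle are $A_kA_l$ at $\pm\bk_j^+$ and $B_kB_l$ at $\pm\bk_j^-$. We cancel them by moving the wave vectors by $O(\eps)$, so that
\begin{equation}
(|\bk_j^+|^2-1)A_j=\eps[1+T(1)]A_kA_l,\qquad
(|\bk_j^-|^2-1)B_j=\eps[1+T(1)]B_kB_l .
\label{shift}
\end{equation}
The relations $\sum_j\bk_j^\pm=0$, and $\bk_j^++\bk_j^-=\bK_j$ for the lattice vectors involved, must be preserved. This is possible in each admissible case:
\begin{enumerate}
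\item A pair state needs no shift.
\item For a bilayer, Eq.~(\ref{shift}) prescribes two lengths. Construct the triangle $\bk_1^++\bk_1^-=\bK_1$ with these sides, which is possible since $0<q<2$, and rotate it by $\pm120^\circ$.
\item For the square lattice, construct the same triangle. Then complete each of $\bk_1^\pm$ to a triad with the prescribed sides.
\end{enumerate}
Rounding the independent wave vectors to the reciprocal lattice of a large supercell, with error $o(\eps)$, makes the state periodic. No new resonance appears for small $\eps$. Now $Z$ is constant up to $o(\eps^2)$, and Eq.~(\ref{identity}) gives $e=e_1+\gamma P\eps^4+o(\eps^4)$. This completes the proof of Theorem~\ref{thm1}(b).

For part (c), let $P_0<0$. At $\lambda=0$ a minimizer occupies one hexagon. The two comparisons in the proof of Theorem~\ref{thm2}, which concern only the polynomial, show that it is a stripe or has three equal amplitudes. Adding a small real partner gives an admissible pair state or bilayer with $P<P_0$. Every limit field of a ground state therefore has $F[f]<P_0$.

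Without its lattice term, $F[f]$ is at least $P_0$, by Appendix~\ref{app:lower}. Thus $\E[f^2\cos(\bK_j\cdot\br)]\ne0$ for some $j$. Only arbitrarily short arcs around $\bk_j^+$ and $\bk_j^-$ contribute to this average. By the Cauchy--Schwarz inequality, the spectral measure has an atom at both points, which proves (c).

\section{Location of the critical point}\label{app:crit}

Let $x=k_0\sigma_0$. In units with $k_0=1$, the conditions $D'(1)=0$ and $D(1)=D_0$ read
\[
d=-\frac1{2xW'(x)},\qquad c=\frac14+\frac32g-D_0+d\,W(x).
\]
Given $(x,D_0,g)$, Eq.~(\ref{coef}) determines $a_s$ from $c/d$, then $n/\sigma_0$ from $g/d$, and then $k_0$ from $d$. The trap follows from $\omega_z^2\sigma_0^2=\sigma_0^{-2}+U(0)+\frac65g$. All $(\nu,\beta)$ in Eq.~(\ref{scaling}) are therefore realized by physical parameters for small $\eps$.

At the critical point, $a_s/a_{\rm dd}=1-3[W(x)-2xW'(x)]$. For $x=8$, the expansion $W=x^{-2}-3x^{-4}+15x^{-6}-\cdots$ gives $W\approx0.01494$ and $-xW'\approx0.02862$, so $a_s/a_{\rm dd}\approx0.783$. With $l=12\pi a_{\rm dd}$ one obtains $k_0l\approx0.397$, $nl^2\approx139$, and $\omega_zl^2\approx0.081$. For $^{164}$Dy with $a_{\rm dd}=130.8\,a_0$, these are the values quoted in Sec.~II\,D.

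\end{document}
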